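\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\bk}{{\boldsymbol\kappa}}
\newcommand{\bc}{\mathbf c}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\sv}{\mathsf v}
\newcommand{\sw}{\mathsf w}
\newcommand{\sm}{\mathsf m}
\newcommand{\sy}{\mathsf y}
\newcommand{\st}{\mathsf t}
\newcommand{\bT}{\mathsf T}
\newcommand{\e}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\poly}{poly}

\title{A branching rule for elliptic stable envelopes of affine type $A$ quiver varieties}
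\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a formula for the fixed point restrictions of the elliptic stable envelopes of affine type $A$ quiver varieties, for every chamber and polarization. It is a recursion that removes one row of a Young diagram, and it writes each restriction as a finite sum of products of theta functions. Unlike the tree formulas of Smirnov and Dinkins, it involves no symmetrization and no limit. We deduce that the restriction matrix can be computed in a number of operations polynomial in its size and in the quiver data.
\end{abstract}

\tableofcontents

\section{Introduction}

The elliptic stable envelopes of Aganagic and Okounkov \cite{AO} refine the cohomological stable envelopes of \cite{MO}. When the torus has finitely many fixed points, they are recorded by the restriction matrix
$$
S(\bl,\bmu)=\Stab(\bl)\big|_{\bmu}.
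$$
This matrix is the object that enters dynamical $R$-matrices, the monodromy of difference equations, and 3d mirror symmetry.

We recall the available formulas. For cotangent bundles of flag varieties, the entries are values of weight functions \cite{RTV} and obey explicit recursions \cite{RW}. Botta and Rim\'anyi \cite{BR1,BR2} reduced all of finite type $A$ to this case. In affine type, Smirnov \cite{S} treated the Hilbert scheme of points in $\mathbb C^2$, and Botta \cite{B} obtained the instanton moduli spaces by a shuffle product. Dinkins \cite{D} gave a formula for every affine type $A$ quiver variety with positive stability condition, for the chambers in which the framing parameters dominate. More general shuffle formulas in cohomology and $K$-theory appear in \cite{COZZ}.

The affine formulas are off-shell. The formula of \cite{D} is a sum over trees, symmetrized over all Chern roots, so it has at least $\prod_i\sv_i!$ terms. Some of its denominators vanish at every fixed point whose Young diagrams contain a $2\times2$ square. An entry of $S$ must then be extracted from this sum as a limit.

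Here we compute the entries themselves, in all chambers. Let $\cM$ be a quiver variety for the cyclic quiver with $r$ vertices, and put $n=|\sv|$ and $\ell=|\sw|$. Its fixed points are $\ell$-tuples of partitions. Let $\bar\bmu$ be obtained from $\bmu$ by deleting the first row of the $k$th partition. In section \ref{comb} we define \emph{walks} $\gamma$, which remove a particle from a Maya diagram, and \emph{row tableaux} $\st$. In section \ref{formula} we attach explicit ratios of products of theta functions $A_\gamma$, $B_\st$ and $E_k(\bmu)$ to these objects.

\begin{Theorem}[Theorem \ref{main}]
For every chamber and polarization,
$$
S(\bl,\bmu)=E_k(\bmu)\sum_{\gamma:\bl\to\bn}\ \sum_{\st:\bk\to\bar\bmu}A_\gamma\,S'(\bn,\bk)\,B_\st ,
$$
where $S'$ is the restriction matrix with the $k$th framing moved by one vertex. The sum is finite and no denominator in it vanishes identically.
\end{Theorem}

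Iterating the rule gives a closed formula for each entry. Since the recursion involves only restriction matrices, it is also efficient. By an \emph{operation} we mean an arithmetic operation or an evaluation of the theta function, the parameters being generic.

\begin{Theorem}\label{cost}
Let $F$ be the number of fixed points of $\cM$.
\begin{enumerate}
\item[(a)] The matrix $S$ can be computed in $(n+r+\ell)^{C}F^3$ operations, where $C$ is an absolute constant.
\item[(b)] It can be computed in $(n+2)^{C'}F^2$ operations, where $C'$ depends only on $r$ and $\ell$.
\end{enumerate}
\end{Theorem}

Part (b) amounts to polynomially many operations per entry. For the Hilbert scheme of $n$ points, the whole matrix costs $p(n)^2n^{O(1)}=e^{O(\sqrt n)}$ operations, while the tree formula for a single entry has at least $n!$ terms. Our formula is not cancellation free, and we do not know whether (b) holds with a bound polynomial in $r$ and $\ell$.

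The branching rule is proved in section \ref{proof}. We split a long row off one partition, move it far to the left with $R$-matrices, and evaluate the resulting shuffle product. The splitting is a version of the fusion in \cite{BR1}, and parallels the construction of Fock modules from vector representations in \cite{FFJMM}. The $R$-matrix we meet has the factorized shape of the elliptic $L$-operators in \cite{H}. Row tableaux are a variant of Negu\c{t}'s almost standard tableaux \cite{N}. We also use Okounkov's nonabelian stable envelopes \cite{O2} and shuffle products as in \cite{B,COZZ}. Theorem \ref{cost} is proved in section \ref{comp}.

\subsection{Notation}
All variables are additive. Put
$$
[x]=(e^{x/2}-e^{-x/2})\prod_{i\ge1}(1-q^ie^x)(1-q^ie^{-x}),\qquad \phi(x,y)=\frac{[x+y]}{[x][y]}.
$$
Up to the orientation of the quiver, the parameters of \cite{D} are $t_i=e^{-\e_i}$. We write $\hbar=\e_1+\e_2$.

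Chern roots and equivariant parameters have \emph{colors} in $\mathbb Z/r$, extended additively. The colors of $\e_1$ and $\e_2$ are $1$ and $-1$. Let $\br{x}=[x]$ if $x$ has color $0$, and $\br x=1$ otherwise. Set
$$
\zeta(x)=\frac{\br{x-\e_1}\br{x-\e_2}}{\br x\br{x-\hbar}}.
$$
If $b$ runs over a string $h,h+\e_1,\dots,h'-\e_1$, the following products telescope:
\begin{equation}\label{tel}
\begin{aligned}
\prod_b\zeta(x-b)&=\frac{\br{x-h'}\br{x-h-\e_2}}{\br{x-h}\br{x-h'-\e_2}},\\
\prod_b\zeta(b-x)&=\frac{\br{h-x-\e_1}\br{h'-x-\hbar}}{\br{h'-x-\e_1}\br{h-x-\hbar}}.
\end{aligned}
\end{equation}

\section{Combinatorial background}\label{comb}

\subsection{Partitions}
Fix \emph{charges} $\bc=(c_1,\dots,c_\ell)\in\mathbb Z^\ell$ and variables $u_k$ of color $c_k$. A multipartition is a tuple $\bl=(\lambda^1,\dots,\lambda^\ell)$ of partitions $\lambda^k=(\lambda^k_0\ge\lambda^k_1\ge\cdots)$. Its boxes are the triples $(k,i,j)$ with $0\le j<\lambda^k_i$. Such a box has \emph{content} $c_k+j-i$ and \emph{weight} $u_k+j\e_1+i\e_2$. In formulas, a box stands for its weight.

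Let $\sv_i$ be the number of boxes of color $i$, let $\sw_i$ be the number of charges congruent to $i$ modulo $r$, and put
$$
\wt_i=\wt_i(\bl)=\sw_i+\sv_{i-1}-2\sv_i+\sv_{i+1}.
$$
Once an index $k$ is chosen, $\bc'$ and $u'$ denote the data
$$
c'_k=c_k-1,\quad u'_k=u_k+\e_2,\qquad c'_j=c_j,\quad u'_j=u_j\quad(j\neq k).
$$
We give $\bar\bmu$ these data, so that its boxes keep their contents and weights.

\subsection{Maya diagrams}
A \emph{site} is a pair $s=(p,j)$, with \emph{position} $p(s)=p\in\mathbb Z$ and \emph{line} $j\in\{1,\dots,\ell\}$. Its color is $p$ modulo $r$. We say that $(p,j)$ is above $(p',j')$, and write $(p,j)\succ(p',j')$, if $p>p'$, or if $p=p'$ and $j<j'$.

The Maya diagram of $\bl$ is the set of sites $(c_j+\lambda^j_i-i,\,j)$ with $i\ge0$. These sites are called \emph{particles}, and the others are \emph{vacant}. The diagram determines both $\bl$ and $\bc$. The number of boxes of content $t$ is
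\begin{equation}\label{count}
\#\{\text{particles with }p>t\}-\sum_j\max(c_j-t,0).
\end{equation}
Hence, if $m_{p,j}$ is the indicator function of the diagram,
\begin{equation}\label{wtm}
\wt_i=\sum_j\sum_{p\equiv i}(m_{p,j}-m_{p+1,j}).
\end{equation}

\subsection{Walks}
\begin{Definition}
A \emph{$k$-walk} from $\bl$ is a sequence of sites $s_0,o_1,s_1,\dots,o_d,s_d$, with $d\ge0$, formed as follows. Let $M_0$ be the diagram of $\bl$.
\begin{itemize}
\item $s_0$ is a particle of $M_0$ on line $k$.
\item $o_i$ is the highest vacant site of $M_{i-1}$ that is below $s_{i-1}$ and has the same color. We put $M_i=(M_{i-1}\setminus\{s_{i-1}\})\cup\{o_i\}$.
\item $s_i$ is a particle of $M_i$ on the line of $o_i$, possibly $o_i$ itself.
\item No vacant site of $M_d$ below $s_d$ has the color of $s_d$.
\end{itemize}
Then $M_d\setminus\{s_d\}$ is the diagram of a multipartition $\bn$ with charges $\bc'$, and we write $\gamma:\bl\to\bn$.
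\end{Definition}

Let $\tau_i=\sum_{1\le l\le i}(p(s_{l-1})-p(o_l))$. If $o_i$ is on line $j$, the multipartition with diagram $M_i$ has size
\begin{equation}\label{size}
|\bl|-\tau_i+c_k-c'_j-1.
\end{equation}
So $\tau_i$ is bounded. Each step increases either $\tau_i$ or the line, so $d$ is bounded as well. Thus there are finitely many walks from $\bl$ to a given $\bn$.

\subsection{Row tableaux}
\begin{Definition}
A \emph{row tableau} $\st:\bk\to\bar\bmu$ is a strictly increasing chain of multipartitions from $\bk$ to $\bar\bmu$, in which each step adds boxes to a single row. List the added boxes step by step, and from right to left within a step, as $b_1,\dots,b_m$. We require that $b_s$ have color $\hat c-s$, where $\hat c=c_k+\mu^k_0+m$. The case $m=0$ is allowed.
\end{Definition}

\section{Affine type $A$ quiver varieties}

\subsection{Definition and fixed points}
Let $V$ and $W$ be $\mathbb Z/r$-graded spaces of dimensions $\sv$ and $\sw$. Let $R$ be the space of tuples $(X,Y,I,J)$, where $X,Y\in\operatorname{End}V$ have degrees $1$ and $-1$, and $I:W\to V$ and $J:V\to W$ have degree $0$. A tuple is \emph{stable} if the image of $I$ generates $V$ under $X$ and $Y$. With $G=\prod GL(V_i)$ and $\sm=[X,Y]+IJ$,
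$$
\cM=\sm^{-1}(0)^{\rm st}/G.
$$
We also allow $r=\infty$, which gives the $A_\infty$ quiver.

The torus $\bT$ has coordinates $u_1,\dots,u_\ell,\e_1,\e_2$. In terms of the Chern roots $x_a$ of $V$, the tangent bundle $\cT$ is the color $0$ part of
$$
\sum_{a,b}e^{x_a-x_b}\left(e^{-\e_1}+e^{-\e_2}-1-e^{-\hbar}\right)+\sum_{a,j}\left(e^{x_a-u_j}+e^{u_j-x_a-\hbar}\right).
$$
The six terms are the weights of $X$, $Y$, $\operatorname{Lie}G$, $\sm$, $I$ and $J$. Fixed points correspond to multipartitions with dimension vector $\sv$, see \cite[\S3.4]{D}. At $\bl$ we have $J=0$, the vectors $X^jY^iI_k$ with $(k,i,j)\in\bl$ form a basis of $V$, and the Chern roots restrict to the weights of the boxes.

\subsection{Chambers}
We represent a chamber by a generic real linear function $\sigma$ on weights with $\sigma(\hbar)=0$. The repelling weights are those with $\sigma>0$. Reversing the quiver and sending $(X,Y,I,J)$ to $(Y,X,I,-J)$ exchanges $\e_1$ and $\e_2$. So we may assume $\sigma(\e_1)=1$.

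Lift the color of $u_j$ to the integer $c_j$ with $0\le\sigma(u_j)-c_j<r$, and number the framings so that these differences decrease. The signs of all weights of color $0$ are unchanged if we now take
$$
\sigma(u_j)=c_j-j\eta,\qquad 0<\eta\ll1 .
$$
Thus \emph{every chamber is given by a choice of charges}. The chambers considered in \cite{D} are those with widely separated charges.

For a virtual character $\mathcal E=\sum n_we^w$, we write $\br{\mathcal E}_+=\prod_{\sigma(w)>0}\br w^{n_w}$.

\subsection{Polarization and K\"ahler parameters}
We say that a function has \emph{form} $Q$ if it has the quasi-periods of a product $\prod[w]^{n_w}$ with $\sum n_ww^2=Q$. Let $y_p$, $p\in\mathbb Z$, be variables whose differences $y_{p+1}-y_p$ are $r$-periodic. We use the line bundles with form
\begin{equation}\label{form}
\frac12\sum_{w\in\cT}w^2+\sum_i\big(2(y_{i+1}-y_i)-\hbar\wt_i\big)\sum_{x_a\text{ of color }i}x_a+(\text{terms free of }x).
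\end{equation}
Suppose that a polarization $T^{1/2}$ has determinant $\bigotimes(\det V_i)^{d_i}$, up to a character. The weights of $\cT$ come in pairs $w,-\hbar-w$. It follows that (\ref{form}) describes the bundle $\Theta(T^{1/2})\otimes\mathcal U$ of \cite{AO}, with K\"ahler parameters
\begin{equation}\label{zy}
z_i=y_{i+1}-y_i+\tfrac\hbar2(d_i-\wt_i).
\end{equation}
The polarization enters only through this substitution, compare \cite[\S3.3.7]{AO}.

\subsection{Stable envelopes}\label{char}
Put $\sigma(\bl)=\sum_{a\in\bl}\sigma(a)$. We use the following characterization, see \cite[\S3.5]{AO} and \cite{O1}, with signs normalized as in \cite{S}. The class $\Stab(\bl)$ is the unique section of a bundle (\ref{form}) on the equivariant elliptic cohomology of $\cM$, regular for generic $y$ and $\hbar$, such that:
\begin{itemize}
\item its restriction to $\bl$ is $\br{T_\bl\cM}_+$;
\item it is supported on the union of the attracting manifolds of $\bl$ and of the $\bmu$ with $\sigma(\bmu)>\sigma(\bl)$.
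\end{itemize}

\section{Formula for the restriction matrix}\label{formula}

\subsection{Statement of the formula}
Fix $k$. For a Maya diagram $M$ and a site $s$, let
$$
\sy_M(s)=y_{p(s)}+\hbar\cdot\#\{s'\in M: s'\succ s,\ s'\text{ has the color of }s\}.
$$
For $s\in M$, let
$$
\beta^\pm_M(s)=\prod_{s'}\frac{[\sy_M(s')-\sy_M(s)\pm\hbar]}{[\sy_M(s')-\sy_M(s)]},
$$
where $s'$ runs over the particles above $s$ on the line of $s$.

\begin{Definition}
The weight of a $k$-walk $\gamma$ is
$$
A_\gamma=\prod_{i=0}^d\beta^+_{M_i}(s_i)\prod_{i=1}^d\beta^-_{M_i}(o_i)\,[\hbar]\,\phi\big(\delta_i+\hbar,\ \sy_{M_i}(s_i)-\sy_{M_i}(o_i)-\hbar\big),
$$
where $\delta_i=u_k-u'_j+(\tau_i-c_k+c'_j)\e_1$ and $j$ is the line of $o_i$.
\end{Definition}

Let $\omega=u_k+\mu^k_0\e_1$. For a row tableau $\st:\bk\to\bar\bmu$, put $b_{m+1}=\omega-\e_1$ and
\begin{equation}\label{xi}
\xi_s=y_{\hat c}-y_{\hat c-s}-\hbar\sum_{i=1}^s\wt_{\hat c-i}(\bk)+\begin{cases}0&r\mid s,\\ \hbar&r\nmid s.\end{cases}
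\end{equation}

\begin{Definition}
The weight of $\st$ is $B_\st=1$ if $m=0$, and otherwise
$$
B_\st=\frac{\br{-\e_2}^m}{[b_m-\omega]}\prod_{s=1}^m\Bigg(\frac{[b_s-b_{s+1}-\e_1+\xi_s]}{[\xi_s]}\prod_{j=1}^\ell\br{u'_j-b_s-\hbar}\ \sideset{}{'}\prod_{a}\zeta(a-b_s)\Bigg).
$$
Here $a$ runs over $\bk\cup\{b_1,\dots,b_{s-1}\}$. The prime means that the factor $\br{a-b_s-\e_1}$ of $\zeta$ is omitted for $a=b_{s-1}$.
\end{Definition}

Finally, put
\begin{multline*}
E_k(\bmu)=\prod_{a\in\bmu\setminus\bar\bmu}\prod_{j=1}^\ell\br{u'_j-a-\hbar}\ \prod_{a\in\bar\bmu}\frac{\br{a-\omega}}{\br{a-\omega-\e_2}}\\
\times\prod_{j\ne k}\ \prod_{\substack{i\ge1\\(c_k-i,k)\succ(c_j,j)}}\frac{\br{u_j-u_k+i\e_1-\hbar}}{\br{u_k-u_j-i\e_1}}.
\end{multline*}

Let $S'$ be the restriction matrix for the data $\bc',u'$ and the same $y$. We set $S'(\bn,\bk)=0$ if $\bn$ and $\bk$ have different dimension vectors.

\begin{Theorem}\label{main}
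For all charges $\bc$, all fixed points $\bl,\bmu$ of $\cM$, and all $k$,
\begin{equation}\label{rule}
S(\bl,\bmu)=E_k(\bmu)\sum_{\gamma:\bl\to\bn}\ \sum_{\st:\bk\to\bar\bmu}A_\gamma\,S'(\bn,\bk)\,B_\st .
\end{equation}
The sums are over all $k$-walks from $\bl$ and all row tableaux ending at $\bar\bmu$.
\end{Theorem}

The sum is finite, since only $|\bn|\le|\bar\bmu|$ contributes. No denominator vanishes identically:
\begin{itemize}
\item In $A_\gamma$, if $o_i$ is on line $k$, then $\delta_i+\hbar=\tau_i\e_1$ with $\tau_i>0$.
\item In $B_\st$, the box $b_s+\hbar$ never precedes $b_s$, and $\omega$ is not a box of $\bar\bmu$.
\item In $E_k$, the weight $\omega+\e_2$ is not a box of $\bar\bmu$.
\end{itemize}
The other denominators are visibly nonzero. Choosing $k$ with $\mu^k\ne\varnothing$ lowers $n$, and $S(\varnothing,\varnothing)=1$. So at most $n$ applications of (\ref{rule}) express any entry as a finite sum of products.

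\subsection{An example}
Let $r=\ell=1$, $c_1=0$, $y_p=pz$, $\lambda=(1,1)$ and $\mu=(2)$. Then $\bar\mu=\varnothing$ and $E_1(\mu)=[\e_1][2\e_1]$. The diagram of $\lambda$ is $\{1,0,-2,-3,\dots\}$. The walks to $\varnothing$ are $(1,-1,0)$ and $(0,-1,1,0,0)$, so
$$
S(\lambda,\mu)=\frac{[\hbar][\e_1][z-2\e_2]}{[z-\hbar]}-\frac{[\hbar][\e_1-\e_2][z][2z-\hbar-\e_2]}{[z-\hbar][2z-\hbar]}.
$$
This equals the off-diagonal entry in the \texttt{StabMatrix} example of \cite[\S6]{D}, as the two have the same quasi-periods and residues in $z$.

\subsection{Linear quivers and other stability conditions}
Linear quivers are obtained by taking $r$ large. Any generic stability condition is carried to the positive or the negative one by the affine Weyl group. The reflection isomorphisms \cite{M} and transposition therefore identify every affine type $A$ quiver variety with generic stability with one of those above. Since Theorem \ref{main} covers all chambers and polarizations, it applies to these varieties through this identification.

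\subsection{$K$-theory limit}
The K\"ahler parameters enter (\ref{rule}) only through ratios $[y_p-y_{p'}+w]/[y_p-y_{p'}+w']$. For a generic slope, each ratio has a monomial limit under the degeneration of \cite[Proposition 4.3]{AO}. The passage to $K$-theory can therefore be made term by term.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Off-shell functions}
A theta function that is symmetric in the $x_a$ of each color is a section of a line bundle on the $G\times\bT$-equivariant elliptic cohomology of $R$. It is \emph{supported} on a closed invariant set if it restricts to zero on the complement. Equivalently, it lifts locally to cohomology with supports in that set. Let
$$
\Delta=\prod_{a,b}\br{x_a-x_b-\hbar}
$$
be the Euler class of the target of $\sm$.

\begin{Definition}
An \emph{off-shell function} is a symmetric function $f$ of form (\ref{form}) such that $\Delta f$ is holomorphic and supported on $\sm^{-1}(0)$. In $\Delta f$ we allow denominators $[\hbar]$ and $[y_p-y_{p'}+j\hbar]$ with $p\ne p'$ and $j\in\mathbb Z$.
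\end{Definition}

On $R^{\rm st}$ the map $\sm$ is a submersion. By the Thom isomorphism, the restriction of $\Delta f$ to $R^{\rm st}/G$ is locally the pushforward of a class $\cl(f)$ on $\cM$.

This pushforward is injective, so $\cl(f)$ is well defined globally. Indeed, the cohomology of $\cM$ is torsion free over that of a point, so it suffices to check injectivity on the $\bT$-fixed loci. The fixed locus of $R^{\rm st}/G$ is compact, because this variety is projective over a cone contracted by $\bT$. Distinct fixed points of $\cM$ lie in distinct components, since $V$ has different weights at them. Finally, the class of a point in a compact complex manifold is nonzero.

If $\Delta$ is nonzero at a fixed point, then $\cl(f)$ restricts to the value of $f$ there. We will use the injectivity statement of \cite[Theorem 2]{O2}, which reads as follows.

\begin{Proposition}[Okounkov]\label{inj}
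A linear combination of off-shell functions, with coefficients meromorphic in $u,\e_1,\e_2,y$, vanishes if its class on $\cM$ vanishes.
\end{Proposition}

\subsection{Evaluation along rows}
A \emph{shape} is defined like a multipartition, except that the row lengths need not decrease. Given a shape $\bk$ with dimension vector $\sv$, take a new variable $h_{k,i}$ for each nonempty row. Let $f(\bk;h)$ be the result of substituting $h_{k,i}+j\e_1$, for $(k,i,j)\in\bk$, for the Chern roots. This is defined, since $\Delta\ne0$ for generic $h$. Put $h^\circ_{k,i}=u_k+i\e_2$.

\begin{Proposition}\label{rows}
If $f$ is an off-shell function, then $f(\bk;h)$ is regular at $h=h^\circ$. If $\bk$ is a multipartition, its value there is $\cl(f)|_\bk$.
\end{Proposition}

\begin{proof}
Add a framing vector of weight $h_{k,i}$ for each nonempty row. Call the new maps $I',J'$ and the new quiver variety $\cM^+$. The Euler class of the space of maps $J'$ is $\Theta=\prod\br{h_{k,i}-x_a-\hbar}$. So $\Delta f\Theta$ is supported on $Z=\{\sm=0,\ J'=0\}$. The new moment map vanishes on $Z$, so $f\Theta$ defines a class on $\cM^+$.

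Let $P$ be the fixed point of $\cM^+$ at which each row is a one-row partition attached to its new framing. The restriction of our class to $P$ is $(f\Theta)(\bk;h)$, which is therefore holomorphic in $h$. No factor of $\Theta$ vanishes at $h^\circ$, since each argument has a negative coefficient of $\e_1$. This proves regularity.

Now let $\bk$ be a multipartition, represented by $(X,Y,I,0)$. Where the original data are stable, our class is the pushforward from $Z$ of the pullback of $\cl(f)$. Its restriction to $\bk\in\cM\subset\cM^+$ is thus $\Theta\cl(f)|_\bk$. Let $I'$ send each new framing vector to the first box of its row. The tuples
$$
(X,\ tY,\ tI,\ (1-t)I'),\qquad J=J'=0,\qquad 0\le t\le1,
$$
form a path in $\cM^+$ from $P$ to $\bk$. It is fixed pointwise by the subtorus $h=h^\circ$. Hence the two restrictions agree at $h=h^\circ$.
\end{proof}

\subsection{Induction from the $A_\infty$ quiver}
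Let $f_1,\dots,f_m$ be off-shell functions for the $A_\infty$ quiver. Their variables and framings have integer colors, which we call contents. Give $\sigma$ the value $c-j\eta$ on a variable or framing of $f_j$ of content $c$. Reduce colors modulo $r$ and define
$$
\Ind_r(f_1,\dots,f_m)=\sum\ \br{\cT}_+\prod_jf_j\big|_{y=y^{(j)}}.
$$
The sum is over all distributions of the Chern roots, respecting colors, among the groups of variables indexed by the pairs $(c,j)$. The parameters $y^{(j)}$ are given by
\begin{equation}\label{shift}
y^{(j)}_{c+1}-y^{(j)}_c=y_{c+1}-y_c-\hbar\sum_{\substack{(c',j')\succ(c,j)\\ c'\equiv c}}\wt_{c'}(f_{j'}).
\end{equation}
We write $f_1*f_2=\Ind_\infty(f_1,f_2)$. Comparing the signs of $\sigma$ on weights of color $0$ gives three properties.
\begin{enumerate}
\item[(I1)] Adjacent arguments $f_j,f_{j+1}$ may be replaced by $f_j*f_{j+1}$.
\item[(I2)] For $r<\infty$, the last argument may be moved to the first place if its contents are lowered by $r$.
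\item[(I3)] Suppose that the contents in $f_m$ are at least $3$ below all the others. Then $\Ind_r(f_1,\dots,f_m)$ is the shuffle product of $\Ind_r(f_1,\dots,f_{m-1})$ and $\Ind_r(f_m)$, with kernel
$$
\prod\zeta(x-\tilde x)\prod\br{x-\tilde u}\prod\br{u-\tilde x-\hbar}.
$$
Tildes refer to the second factor. In that factor, $y_{i+1}-y_i$ is lowered by $\hbar$ times the $\wt_i$ of the first factor.
\end{enumerate}

The $A_\infty$ quiver variety with one framing and the dimension vector of a partition $\lambda$ is a point. Let $\psi_\lambda$ denote an off-shell function for it with $\cl(\psi_\lambda)=1$. It is unique by Proposition \ref{inj}, and we construct it in Proposition \ref{fusion}.

\begin{Proposition}\label{ind}
The function $\Ind_r(f_1,\dots,f_m)$ is off-shell. The class of
$$
W_\bl=\Ind_r(\psi_{\lambda^1},\dots,\psi_{\lambda^\ell})
$$
is $\Stab(\bl)$.
\end{Proposition}

\begin{proof}
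Up to terms free of $x$, the form of $\br\cT_+$ is $\frac12\sum_{\sigma(w)\ne0}w^2-\hbar\sum_{\sigma(w)>0}w$. Let $x_a$ belong to the group $(c,j)$. Its coefficient in $\sum_{\sigma(w)>0}w$ is the sum of $\wt_{c'}(f_{j'})$ over the pairs of the same color below $(c,j)$, minus the sum over those above. With (\ref{shift}), this shows that each term has form (\ref{form}).

Let $P\subset G$ be the parabolic subgroup with weights $\sigma\le0$. Factor $\Delta=\Delta_-\Delta_0\Delta_+$ according to the sign of $\sigma$. By localization, $\Delta\Ind_r(f_1,\dots,f_m)$ is the pushforward of $\Delta_-\Delta_0\prod f_j$ along the proper map
$$
\pi:G\times_PR_{\le0}\to R.
$$
On $R_{\le0}$ the moment map has components $\sm_0$ and $\sm_-$. The class $\Delta_0\prod f_j$ is supported on $\sm_0=0$, and $\Delta_-$ is supported on $\sm_-=0$. This proves the first claim.

It also shows that $\cl(W_\bl)$ is supported on the closed set $Z\subset\cM$ of points with a representative in $R_{\le0}$. Each point of $Z$ flows to a limit, because its image in the affine quotient does. The limit is a fixed point $\bmu\in Z$. At $\bmu$, the space $V$ has a filtration $V_{\le t}$ with the graded dimensions of $\bl$, and each basis vector $a=X^jY^iI_k$ lies in $V_{\le\sigma(a)}$. Hence
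\begin{equation}\label{dom}
\#\{a\in\bmu:\sigma(a)\le t\}\le\#\{a\in\bl:\sigma(a)\le t\}\quad\text{for all }t.
\end{equation}
So $\bmu=\bl$ or $\sigma(\bmu)>\sigma(\bl)$.

Near $\bl$, the vectors $X^jY^iI_k$ indexed by $\bl$ form a basis and determine the filtration, so $\pi$ is a closed embedding. The equations $\sm_0=\sm_-=0$ cut out the attracting manifold of $\bl$ transversally. Since $\cl(\psi_{\lambda^k})=1$, our class agrees near $\bl$ with the class of this manifold. Both conditions of section \ref{char} hold.
\end{proof}

\subsection{Splitting off a row}
In this subsection and the next, $r=\infty$. Consider a one-row partition with charge $c_0$, framing $u_0$ and highest particle $p$. Name its variables by their contents and put $x_{c_0-1}=u_0-\e_1$. Then its function $\psi$ is
$$
\rho_p=\prod_{c=c_0}^{p-1}\frac{[x_c-x_{c-1}-\e_1+y_p-y_c+\hbar]}{[y_p-y_c+\hbar]}.
$$
Indeed, $\rho_p$ is holomorphic in $x$, has form (\ref{form}), and equals $1$ at the fixed point.

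Let $\nu$ have charge $c'$, framing $u'$ and particles $p_0>p_1>\cdots$. Assume that these include all integers $\le c_0$. Put
$$
\delta=(u_0-c_0\e_1)-(u'-c'\e_1).
$$
By (\ref{tel}), the value of $\br\cT_+$ at the fixed point (row, $\nu$) is
\begin{equation}\label{diag}
\frac{\prod_{c_0\le p_i<p}[\delta-i\hbar]}{\prod_{c_0<p_i\le p}[\delta-(i+1)\hbar]}=
\begin{cases}1&\text{if }p\in\{p_i\},\\ [\delta-j\hbar]&\text{otherwise,}\end{cases}
\end{equation}
where $j=\#\{i:p_i>p\}$. The answer $[\delta-j\hbar]$ also holds when $p=c_0$ is the lowest vacant site of $\nu$. In that case the only factor is $[u_0-b-\hbar]$, where $b$ is the box of content $c_0$.

\begin{Proposition}\label{fusion}
Let $\lambda$ have charge $c$, framing $u$ and fewer than $N$ rows. Then $\psi_\lambda$ exists. Let $\bar\lambda$ be $\lambda$ without its first row, with charge $c-1$ and framing $u'=u+\e_2$, and let $c_0=c-N$. In $\rho_{c+\lambda_0}*\psi_{\bar\lambda}$, set $u_0=u-N\e_1$, and for $1\le i\le N$ set one variable of content $c-i$ equal to $g_i=u-i\e_1$. The result is $[-\hbar]\psi_\lambda$.
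\end{Proposition}

\begin{proof}
We use induction on the number of rows, starting from $\psi_\varnothing=1$. Let $f$ be the result of the substitution. We show that $f$ is off-shell with class $[-\hbar]$.

\emph{Form.} By (\ref{tel}), the substitution turns the larger tangent character into the color $0$ part of
\begin{equation}\label{tan}
\cT+\sum_a\left(e^{x_a-u_0-\e_2}+e^{u_0-x_a-\e_1}\right)+(\text{terms free of }x).
\end{equation}
The middle sum contributes nothing, as no variable has content $c_0-1$. By (\ref{wtm}), the two vectors $\wt$ agree away from $c_0-1$. So $f$ has form (\ref{form}).

\emph{Support.} Write $\tilde V=V\oplus\bigoplus_{i=1}^N\mathbb C\mathsf e_i$, where $\mathsf e_i$ has weight $g_i$. Consider the affine space of tuples
\begin{gather*}
\tilde X|_V=X,\qquad \tilde X\mathsf e_1=I,\qquad\tilde X\mathsf e_i=\mathsf e_{i-1}\quad(i\ge2),\\
\tilde Y|_V=Y+\sum_i\mathsf e_i\alpha_i,\qquad\tilde Y\mathsf e_i=\alpha'_i,\\
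(I_0,J_0)=(\mathsf e_N,0),\qquad(I',J')=(\alpha'_0,\mathsf e_1^*).
\end{gather*}
Here $(X,Y,I,J)\in R$, $\alpha_1=J$, $\alpha_i\in V_{c+1-i}^*$ and $\alpha'_i\in V_{c-1-i}$. The entries equal to $1$ have weight zero, so this space is invariant under $G\times\bT$. Restricting a class to it performs our substitution.

The $V\to V$ block of the larger moment map is $\sm$. The off-diagonal blocks are
$$
\alpha_{i+1}-\alpha_iX,\qquad X\alpha'_1-YI+\alpha'_0,\qquad X\alpha'_i-\alpha'_{i-1}\quad(i\ge2).
$$
These expressions are triangular in $\alpha_2,\alpha_3,\dots$ and $\alpha'_0,\alpha'_1,\dots$, so they can replace them as coordinates. Our affine space becomes $R\times\mathcal E$, where $\mathcal E$ is the space of off-diagonal blocks. The restricted class is supported on $\sm^{-1}(0)\times\{0\}$. By the Thom isomorphism, it is the Euler class of $\mathcal E$ times a class supported on $\sm^{-1}(0)$. The larger $\Delta$ specializes to $[-\hbar]^N\Delta$ times the same Euler class. So $\Delta f$ is holomorphic and supported on $\sm^{-1}(0)$.

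\emph{Value.} Apply Proposition \ref{rows}, first setting the initial variable of the first row equal to $u$. This row and the $g_i$ form one string. Its last member must be given to $\rho$, because $\bar\lambda$ has no box of that content. The factors $\br{x_a-x_b-\e_1}$ then force the whole string to be given to $\rho$. The one surviving term tends to (\ref{diag}) with $j=0$ and $\delta=-\hbar$.
\end{proof}

\subsection{Moving a row past a partition}
We keep the notation of (\ref{diag}), and index $\psi$ by Maya diagrams. Let $M=\{p_i\}$.

\begin{Proposition}\label{exch}
If $p\in M$, then $\rho_p*\psi_M=\psi_M*\rho_p$. Otherwise, let $q_0>\dots>q_m=c_0$ be the elements $\ge c_0$ of $P=M\cup\{p\}$. Put $y_{ij}=y_{q_i}-y_{q_j}$ and
$$
U_j=\rho_{q_j}*\psi_{P\setminus q_j},\qquad D_j=\psi_{P\setminus q_j}*\rho_{q_j},\qquad\beta_j^\pm=\prod_{l<j}\frac{[y_{lj}\pm\hbar]}{[y_{lj}]}.
$$
Then
\begin{equation}\label{R}
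U_j=\sum_{i=0}^m\beta^-_j\beta^+_i\,[\hbar]\,\phi(\delta+\hbar,\,y_{ij}-\hbar)\,D_i .
\end{equation}
\end{Proposition}

\begin{proof}
By Proposition \ref{inj}, it suffices to compare restrictions to fixed points. By (\ref{count}), the fixed points are the pairs of diagrams with the given charges and the given multiset of positions. If $p\in M$, the variety is a point and both classes are $1$.

Otherwise there are fixed points $\mathsf p_0,\dots,\mathsf p_m$, where the row at $\mathsf p_a$ has particle $q_a$. By (\ref{diag}), the variety is a surface with tangent weights $\delta-a\hbar$ and $(a-1)\hbar-\delta$ at $\mathsf p_a$. So
$$
U_a|_{\mathsf p_a}=[\delta-a\hbar],\qquad D_a|_{\mathsf p_a}=[(a-1)\hbar-\delta].
$$
The surface is connected \cite{CB}, so the central fiber of its affinization is a connected invariant curve through all the fixed points. The weights allow a component to join only $\mathsf p_a$ and $\mathsf p_{a+1}$. Hence each such pair is joined, and the restrictions of any class to these two points agree at $\delta=a\hbar$.

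Let $x$ be the unique variable of content $c_0$. Up to a factor free of $u_0$, the function $U_j$ is $[x-u_0+y_{jm}+\hbar]$, and $D_j$ is $[x-u_0+y_{jm}]$. So $U_j/U_a$ and $D_j/D_a$ have forms free of Chern roots, whose part involving $u_0$ is $2u_0y_{aj}$. As holomorphic functions of $\delta$, the restrictions $U_j|_{\mathsf p_a}$ and $D_j|_{\mathsf p_a}$ are therefore multiples of $[\delta-a\hbar+y_{aj}]$ and $[\delta-(a-1)\hbar+y_{aj}]$. The diagonal values and the matching conditions determine the multiples:
\begin{align*}
U_j|_{\mathsf p_a}&=-[\hbar]\,\beta_j^-\,[\delta-a\hbar+y_{aj}]\frac{\prod_{l<a}[y_{lj}]}{\prod_{l\le a}[y_{lj}-\hbar]},\\
\beta_i^+D_i|_{\mathsf p_a}&=-[\delta-(a-1)\hbar+y_{ai}]\frac{\prod_{l<a}[y_{li}+\hbar]}{\prod_{l\le a,\,l\ne i}[y_{li}]}\qquad(i\le a),
\end{align*}
and $D_i|_{\mathsf p_a}=0$ for $i>a$. The restriction of (\ref{R}) to $\mathsf p_a$ now says that the residues of the elliptic function
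$$
t\mapsto\frac{[\delta+t-y_{q_j}]\,[\delta-(a-1)\hbar+y_{q_a}-t]}{[t-y_{q_j}-\hbar]}\cdot\frac{\prod_{l<a}[y_{q_l}-t+\hbar]}{\prod_{l\le a}[y_{q_l}-t]}
$$
sum to zero. The point $t=y_{q_j}+\hbar$ gives the left side, and the points $t=y_{q_i}$ give the right side.
\end{proof}

\subsection{Conclusion of proof}
Let $r<\infty$ and let $N$ be large. Take $c_0=c_k-N$ and $u_0=u_k-N\e_1+t$, where $t$ is a new variable. Put $g_i=u_k-i\e_1+t$ and
$$
\tilde W=\Ind_r(\psi_{\lambda^1},\dots,\rho_{c_k+\lambda^k_0}*\psi_{\bar\lambda^k},\dots,\psi_{\lambda^\ell}).
$$
For the $n+N$ variables we substitute the \emph{long string} $u_0+j\e_1$, $0\le j<N+\mu^k_0$, and the rows of $\bar\bmu$ with generic initial variables $h$. We then set $t=0$, and finally $h=h^\circ$. We compute the result in two ways. Write $\Pi_L=\prod_{j=0}^{L-1}\br{j\e_1-\e_2}$. By (\ref{tel}), this is $\br\cT_+$ for a single row of length $L$.

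\medskip\noindent\emph{Step 1: direct evaluation.}
At $t=0$, the weights
$$
g_N-u_0,\qquad g_i-g_{i+1}-\e_1\quad(1\le i<N),\qquad u'_k-g_1-\hbar
$$
of $R$ vanish. In any term of $\Ind_r$, the values of $\sigma$ on these weights sum to zero. A positive value kills the term. So in a surviving term all these values are zero, and each $g_i$ is given to $\rho*\psi_{\bar\lambda^k}$ with content $c_k-i$. By Proposition \ref{fusion} and (\ref{tan}), the surviving terms sum to a multiple of $W_\bl$. By Propositions \ref{rows} and \ref{ind}, the result is
\begin{equation}\label{lhs}
[-\hbar]\,\Pi_N\prod_{a\in\bmu}\br{a-u_0-\e_2}\prod_{i=2}^N\br{u'_k-g_i-\hbar}\prod_{j\ne k}\prod_{i=1}^N\Theta_{ij}\cdot S(\bl,\bmu).
\end{equation}
Here $\Theta_{ij}=\br{g_i-u_j}$ if $(c_k-i,k)\succ(c_j,j)$, and $\Theta_{ij}=\br{u_j-g_i-\hbar}$ otherwise.

\medskip\noindent\emph{Step 2: moving the row.}
Keep $t$ generic. Using (I1) and Proposition \ref{exch}, move the row to the right through the arguments of $\Ind_r$. Whenever it becomes last, move it to the front by (I2). This lowers its charge and its particle by $r$, and raises $\delta$ by $r\e_1$. The hypothesis of Proposition \ref{exch} persists, because $c_0$ drops between two visits to the same partition.

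The particle of the row thus passes through successive sites of one color. At an occupied site nothing happens. At a vacant site it is deposited, and some particle on that line is taken instead. This is a $k$-walk. By (\ref{wtm}) and (\ref{shift}), the K\"ahler parameters in the $i$th use of (\ref{R}) are the $\sy_{M_i}$, and $\delta=\delta_i+t$. Here the uses are numbered from $0$, and $\delta_0=-\hbar$.

The total number of boxes stays equal to $n+N$. So after enough turns the row is far to the left of all the partitions, in every term. We obtain
\begin{equation}\label{moved}
\tilde W=\sum_{\gamma:\bl\to\bn}A_\gamma(t)\,\Ind_r(\psi_{\nu^1},\dots,\psi_{\nu^\ell},\rho).
\end{equation}
The sum is over the walks with $p(s_i)\ge c_k-N-\tau_i$ for all $i$. For large $N$, these include all walks with $|\bn|\le n$. Only the initial exchange is singular at $t=0$, and (\ref{R}) gives
\begin{equation}\label{res}
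[-t]A_\gamma(t)\big|_{t=0}=[-\hbar]A_\gamma .
\end{equation}

\medskip\noindent\emph{Step 3: the surviving terms.}
Fix $\bn$, and let $L=n+N-|\bn|$. By (I3), the induced function in (\ref{moved}) is a sum over the choices of an ordered list $x_1,\dots,x_L$ of variables with colors $c_0,c_0+1,\dots$. Let $K$ be the set of remaining variables and put $x_0=u_0-\e_1$. The summand is
\begin{multline}\label{term}
W_\bn(K)\prod_{x\in K}\br{x-u_0}\prod_{l=1}^L\Bigg(\br{-\e_2}\br{x_l-u_0}\,\phi(x_l-x_{l-1}-\e_1,\xi_{L+1-l})\\
\times\prod_j\br{u'_j-x_l-\hbar}\prod_{x\in K\cup\{x_{l+1},\dots,x_L\}}\zeta(x-x_l)\Bigg).
\end{multline}
Each denominator $[x_l-x_{l-1}-\e_1]$ cancels against a numerator. The parameters $\xi_s$ are those of (\ref{xi}), with $\wt(\bn)$ in place of $\wt(\bk)$ and $\hat c=c_0+L$. The case $r\mid s$ arises from the contribution of the row's own particle to (\ref{shift}).

Now make the substitution, with $t$ and $h$ generic. In a nonzero summand, the variable equal to $u_0$ must be $x_1$. Also, if the right neighbor of $x_l$ in its string belongs to $K\cup\{x_{l+1},\dots,x_L\}$, then it must be $x_{l+1}$. This has three consequences.
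\begin{itemize}
\item The long string is $x_1,\dots,x_{N+\mu^k_0}$. In particular, $|\bn|\le|\bar\bmu|$.
\item The set $K$ is a shape $\bk\subset\bar\bmu$.
\item The other boxes $b_1=x_L,\ b_2=x_{L-1},\ \dots,\ b_m$ come from a chain of shapes from $\bk$ to $\bar\bmu$. Each step extends one row, and its boxes are listed from right to left.
\end{itemize}

Every such summand contains $[u'_k-g_1-\hbar]=[-t]$. Using (\ref{res}), we may set $t=0$. By (\ref{tel}), the factors $\br\cdot$ and $\zeta$ that involve $u_0$ or the long string, together with the factors $\phi$ inside that string, then give
\begin{multline}\label{common}
[-\hbar]\,\Pi_{N+\mu^k_0}\prod_{a\in\bar\bmu}\frac{\br{a-u_0-\e_2}\br{a-\omega}}{\br{a-\omega-\e_2}}\prod_{a\in\bmu\setminus\bar\bmu}\prod_j\br{u'_j-a-\hbar}\\
\times\prod_{i=2}^N\br{u'_k-g_i-\hbar}\prod_{j\ne k}\prod_{i=1}^N\br{u_j-g_i-\hbar}.
\end{multline}
This factor is common to all summands and is regular at $h^\circ$.

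\medskip\noindent\emph{Step 4: setting $h=h^\circ$.}
The rest of each summand is also regular at $h^\circ$. For $W_\bn(\bk;h)$, this is Proposition \ref{rows}. The factors relating two boxes in one row do not depend on $h$. The denominator of a factor $\phi$ relating two different rows is nonzero. Finally, consider $b_s$ and a different row, whose boxes preceding $b_s$ form the string $h,\dots,h'-\e_1$. By (\ref{tel}), this row contributes
\begin{equation}\label{cross}
\frac{\br{h-b_s-\e_1}\br{h'-b_s-\hbar}}{\br{h'-b_s-\e_1}\br{h-b_s-\hbar}}.
\end{equation}
The first denominator is nonzero because the rows differ. The second has a negative coefficient of $\e_1$.

Suppose that in some shape of the chain, row $i+1$ of a component is longer than row $i$. Since $\bar\bmu$ is a multipartition, row $i$ catches up at a later step. That step adds the box $b_s=h'-\hbar$, where $h'$ refers to row $i+1$. Then (\ref{cross}) vanishes, and so does the summand.

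Thus only row tableaux contribute. For a row tableau $\st$, the rest of the summand equals $S'(\bn,\bk)B_\st$, by Propositions \ref{rows} and \ref{ind}. So (\ref{lhs}) equals (\ref{common}) times $\sum A_\gamma S'(\bn,\bk)B_\st$. Since
$$
\Pi_{N+\mu^k_0}=\Pi_N\prod_{a\in\bmu\setminus\bar\bmu}\br{a-u_0-\e_2},
$$
the ratio of (\ref{common}) to the coefficient of $S(\bl,\bmu)$ in (\ref{lhs}) is $E_k(\bmu)$. This proves Theorem \ref{main}. \qed

\section{Computing the restriction matrix}\label{comp}

We now prove Theorem \ref{cost}. We write $\poly$ for a quantity bounded by a polynomial in $n,r,\ell$. At $\hbar=0$, all tangent weights have the form $u_i-u_j+m\e_1$ with $|m|\le2n+1$. So a gap larger than $2n+1+r$ between consecutive charges can be reduced by $r$ without changing the chamber. We may therefore assume $|c_j|\le\poly$.

\subsection{One application of the rule}\label{one}
Let $\mathsf d_L$ be the dimension vector of a row of length $L$ that starts with color $c_k$. Let $\cM_{k,L}$ be the variety with charges $\bc'$ and dimension vector $\sv-\mathsf d_L$. Every multipartition in a row tableau ending at $\bar\bmu$ is a fixed point of some $\cM_{k,L}$ with $\mu^k_0\le L\le n$.

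Suppose that $H$ bounds both the number of fixed points of the $\cM_{k,L}$ that occur and the number of diagrams $M_i$ in walks. \emph{Then $S$ is computed from the matrices $S'$ in $\poly\cdot H^2$ operations.}

Indeed, $B_\st$ is a product over the steps of $\st$, with one final factor involving $\omega$. The factor of a step depends only on $|\bk|$, the two multipartitions and the last box added before it. So for fixed $\bn$, all the sums $\sum_\st S'(\bn,\bk)B_\st$ are path sums in one acyclic graph with $\poly\cdot H$ edges. Similarly, $A_\gamma$ is a product over the transitions between pairs $(M_i,o_i)$, since $\tau_i$ is determined by (\ref{size}). Only polynomially many choices of $s_i$ lead to another step or to $|\bn|\le n$. So for fixed $\bmu$, one pass through a graph with $\poly\cdot H$ edges gives (\ref{rule}) for all $\bl$.

\subsection{Proof of part (b)}
In this subsection, constants and degrees may depend on $r$ and $\ell$. We always delete a longest first row of $\bmu$. The recursion meets polynomially many charges and dimension vectors, so it suffices to show that $H\le\poly\cdot F$ at each stage.

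Let $D=\frac12\dim\cM=\sv\cdot\sw-\frac12\sum_i(\sv_i-\sv_{i-1})^2$. Expanding gives
$$
D-\tfrac12\dim\cM_{k,L}=\mathsf d_L\cdot\sw-(\sv_{c_k+L-1}-\sv_{c_k+L}).
$$
A box outside the first rows has a neighbor of the next color in the preceding row. So the difference in parentheses is at most the number of first-row boxes of $\bmu$ of color $c_k+L-1$. All first rows have length at most $L$, so this number is at most $\mathsf d_L\cdot\sw$. Thus every variety that we meet has dimension at most $2D$.

For $r\ge2$, consider the involution that exchanges the sites $(p,j)$ and $(p+1,j)$ for all $p\equiv i$ and all $j$. It replaces $\sv_i$ by $\sv_i+\wt_i$, preserves the dimension, and carries walks to walks. For the purpose of counting, we may apply it whenever $\wt_i<0$, and so assume that all $\wt_i\ge0$. This is automatic for $r=1$. Since $\sum\wt_i=\ell$, we then have $\sv=\sv^0+(m,\dots,m)$, where $m\geq 0$ and $\sv^0$ belongs to a finite list of dimension vectors of multipartitions. In particular, $D=\ell m+O(1)$.

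Let $P(m)$ be the number of $r\ell$-tuples of partitions of total size $m$. The decomposition into $r$-cores and $r$-quotients gives $F\ge P(m)$. There are polynomially many cores of size $O(n+1)$, and $P(m+1)\le(m+r\ell)P(m)$. So there are at most $\poly\cdot F$ multipartitions of size at most $n_0=rD/\ell+O(1)$. After the reduction above, each variety that we meet has $|\sv|\le n_0$. This bounds its number of fixed points.

It remains to count diagrams in walks. Particles only move down, and only one charge is lowered, by $1$. By (\ref{count}), $M_i$ has at most one more box of each content than $M_0$. Deleting the first row and first column of each component therefore leaves at most $n_0$ boxes. By (\ref{size}), there are polynomially many possibilities for the deleted hooks. Hence $H\le\poly\cdot F$. \qed

\subsection{Proof of part (a)}
All constants are now absolute.

\medskip\noindent\emph{One framing.}
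The fixed points are the partitions with a given $r$-core and a given $r$-weight $D$, so $F\ge\binom{D+r-1}{D}$. Let $\pi$ be the highest particle of the core, and let $\pi'$ be its highest particle of color $c_1+L$. By (\ref{wtm}), the core for $\cM_{1,L}$ is obtained by removing $\pi'$. Comparing sizes shows that its $r$-weight is $D-(c_1+L-\pi')/r$. Since
$$
c_1+L\ge c_1+\mu_0\ge\pi\ge\pi',
$$
the weight never increases, and it decreases whenever $\pi'\ne\pi$.

So each core that we meet is obtained from the initial one by removing some number $j\le n$ of highest particles, and at most $D$ others that are determined by their colors. There are at most $(n+1)\binom{D+r}{r}\le\poly\cdot F$ such cores. Walks preserve the core and do not increase the weight, so $H\le\poly\cdot F$. By section \ref{one}, the total cost is $\poly\cdot F^3$.

\medskip\noindent\emph{Two framings on the $A_\infty$ quiver.}
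Here $F=\binom{a+b}{a}$, where $a$ and $b$ count the positions occupied only on the first line and only on the second line. Apply (\ref{rule}) with $r$ large, taking for $k$ the line of the highest particle of $\bmu$. Only the empty tableau occurs, and every walk has $d\le1$. So the column $\bmu$ of $S$ is obtained from the column $\bar\bmu$ of $S'$ at polynomial cost per entry. Removing highest particles in succession empties $\bmu$ in polynomially many steps. Throughout, the two counts stay at most $a+1$ and $b+1$. The total cost is $\poly\cdot F^2$. The denominators remain nonzero under the substitutions (\ref{shift}).

\medskip\noindent\emph{The general case.}
We use the Gauss factorization of the $R$-matrix, as in \cite{MO}. Any two choices of charges for $\cM$, of polynomial size, are related by polynomially many moves (I2), their inverses, and transpositions of adjacent framings. The moves (I2) do not change $S$. By (I1) and Proposition \ref{inj}, a transposition multiplies $S$ on the left by a block diagonal matrix. Each block is a ratio of two restriction matrices from the preceding case. So the ratio of the matrices $S$ for any two such choices costs $\poly\cdot F^3$.

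Let $S_+$ and $S_-$ correspond to $c_1\gg\dots\gg c_\ell$ and $c_1\ll\dots\ll c_\ell$. Order the fixed points lexicographically by $(|\lambda^1|,\dots,|\lambda^\ell|)$. By (\ref{dom}), $S_+$ is block upper triangular and $S_-$ is block lower triangular.

Let $S_0$ be the block diagonal part of $S_+$, and evaluate its entries by (I3) and Proposition \ref{rows}. In a nonzero term, a box of $\mu^j$ can only be given to a factor $j'\ge j$. If $|\mu^j|=|\lambda^j|$ for all $j$, this leaves at most one term. It is an explicit product of theta functions times $\ell$ one-framing entries with shifted K\"ahler parameters. So $S_0$ costs $\poly\cdot F^3$ by the first case.

Finally,
$$
S_+S_-^{-1}=(S_+S_0^{-1})(S_0S_-^{-1})
$$
is the unique factorization of a known matrix into a block upper unitriangular matrix and a block lower triangular matrix. Gaussian elimination finds it in $O(F^3)$ operations. This gives $S_+$, and hence $S$ for every chamber. \qed

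\begin{thebibliography}{99}
\bibitem{AO} M. Aganagic and A. Okounkov, \emph{Elliptic stable envelopes}, J. Amer. Math. Soc. 34 (2021); arXiv:1604.00423.
\bibitem{B} T. M. Botta, \emph{Shuffle products for elliptic stable envelopes of Nakajima varieties}, arXiv:2104.00976.
\bibitem{BR1} T. M. Botta and R. Rim\'anyi, \emph{Bow varieties: Stable envelopes and their 3d mirror symmetry}, arXiv:2308.07300.
\bibitem{BR2} T. M. Botta and R. Rim\'anyi, \emph{Hall algebra multiplication for stable envelopes on bow varieties}, arXiv:2504.14428.
\bibitem{COZZ} Y. Cao, A. Okounkov, Y. Zhou and Z. Zhou, \emph{Stable envelopes for critical loci}, arXiv:2512.23929.
\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).
\bibitem{D} H. Dinkins, \emph{Elliptic stable envelopes of affine type $A$ quiver varieties}, arXiv:2107.09569.
\bibitem{FFJMM} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Quantum continuous $\mathfrak{gl}_\infty$: semiinfinite construction of representations}, Kyoto J. Math. 51 (2011).
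\bibitem{H} K. Hasegawa, \emph{Ruijsenaars' commuting difference operators as commuting transfer matrices}, Comm. Math. Phys. 187 (1997).
\bibitem{M} A. Maffei, \emph{A remark on quiver varieties and Weyl groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002).
\bibitem{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
\bibitem{N} A. Negu\c{t}, \emph{Quantum algebras and cyclic quiver varieties}, arXiv:1504.06525.
\bibitem{O1} A. Okounkov, \emph{Inductive construction of stable envelopes}, arXiv:2007.09094.
\bibitem{O2} A. Okounkov, \emph{Nonabelian stable envelopes, vertex functions with descendents, and integral solutions of $q$-difference equations}, arXiv:2010.13217.
\bibitem{RTV} R. Rim\'anyi, V. Tarasov and A. Varchenko, \emph{Elliptic and $K$-theoretic stable envelopes and Newton polytopes}, arXiv:1705.09344.
\bibitem{RW} R. Rim\'anyi and A. Weber, \emph{Elliptic classes of Schubert varieties via Bott--Samelson resolution}, J. Topol. 13 (2020).
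\bibitem{S} A. Smirnov, \emph{Elliptic stable envelope for Hilbert scheme of points in the plane}, Selecta Math. 26 (2020); arXiv:1804.08779.
\end{thebibliography}

\end{document}
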